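\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ns}{\mathbin{\#}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dl}{dl}

\begin{document}

\title[Spaces of subgroups of Thompson's group]{Cantor-Bendixson ranks of spaces of subgroups of Thompson's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cantor-Bendixson rank of the space of subgroups of Thompson's group $F$ is at least $\omega^\omega$. Hence the known lower bound $\omega$, due to Cornulier, Gaboriau and Lukina, is not its value. For every $d\ge1$ we also determine the Cantor-Bendixson decomposition of the space of solvable subgroups of $F$ of derived length at most $d$, and we show that its rank is exactly $\omega^d$.
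\end{abstract}

\maketitle

\section{Introduction}

The subgroups of a countable group $G$ form a compact space $\Sub(G)$, with the topology induced by $\{0,1\}^G$. If we remove its isolated points and repeat this operation transfinitely, we arrive at a subspace without isolated points, the \emph{perfect kernel}. The number of steps needed is the \emph{Cantor-Bendixson rank} of the space. The \emph{rank} of a subgroup outside the perfect kernel is the number of steps after which it becomes isolated.

\medskip

Cornulier, Gaboriau and Lukina \cite{cgl} have recently studied these invariants for Thompson's group $F$. They found subgroups of every finite rank, so that $\Sub(F)$ has rank at least $\omega$. This leaves open whether $\omega$ is the true value, that is, whether every subgroup outside the perfect kernel has finite rank. We show that the answer is negative.

\begin{thm}\label{thm:main}
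For every $n\ge1$ there is an explicit finitely generated subgroup $H_n\le F$ whose rank in $\Sub(F)$ is exactly $\omega^n$. Every ordinal smaller than $\omega^\omega$ is the rank of a finitely generated subgroup, and so the Cantor-Bendixson rank of $\Sub(F)$ is at least $\omega^\omega$.
\end{thm}

The same authors found the perfect kernel of the space of abelian subgroups of $F$, and proved that this space has rank $\omega$. We solve the corresponding problem for solvable subgroups. Let $\cS_d$ be the closed subspace of $\Sub(F)$ consisting of the solvable subgroups of derived length at most $d$. A \emph{bump} of a subgroup $H$ is a connected component of the set of points moved by some element of $H$. We call $H\in\cS_d$ \emph{$d$-full} if it is finitely generated and the points lying in $d$ distinct bumps of $H$ are dense in $[0,1]$.

\begin{thm}\label{thm:solvable}
For every $d\ge1$, the Cantor-Bendixson rank of $\cS_d$ is $\omega^d$. The complement of the perfect kernel of $\cS_d$ is the set of $d$-full subgroups, and it is dense in $\cS_d$.
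\end{thm}

Both proofs read an element of $F$ separately on disjoint intervals, and in this way translate a question on subgroups into one on permutation modules. We do not obtain an upper bound for the rank of the whole space $\Sub(F)$.

\medskip

Section \ref{sec:ranks} collects what we need on ranks and on lengths of modules. In Section \ref{sec:solvable} we describe the solvable subgroups of $F$, and in Section \ref{sec:wreath} we define the groups $H_n$. In Section \ref{sec:modules} we estimate ranks in spaces of submodules. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:Sd}. Section \ref{sec:comments} contains two consequences and the remaining question.

\subsection*{History and related works.}
The case $d=1$ of Theorem \ref{thm:solvable} is \cite[Theorem 1.3]{cgl}. We borrow two ideas from that paper: inserting groups into a wandering interval to produce points of the perfect kernel, and using copies of $[F,F]$ to control overgroups. The structure theory in Section \ref{sec:solvable} is due to Navas \cite{navas} and Bleak \cite{bleak}; we include short proofs in the form that we need. The ordinal length of a module goes back to Gulliksen \cite{gull}. Cornulier \cite{corn} used its reduced version to compute Cantor-Bendixson ranks for modules over finitely generated commutative rings. Our modules are over non-commutative rings, and so both of our bounds need a separate argument.

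\section{Ranks and Lengths}\label{sec:ranks}

For a Hausdorff space $X$ we denote by $X^{(\alpha)}$ its $\alpha$-th Cantor-Bendixson derivative, which is a closed subset. We write $\rk(x,X)=\alpha$ if $x\in X^{(\alpha)}\setminus X^{(\alpha+1)}$, and $\rk(x,X)=\infty$ if $x$ is in the perfect kernel. The ordinals which occur as ranks of points are exactly those smaller than the rank of $X$. The following facts are immediate by transfinite induction.

\begin{lem}\label{lem:rank}
Let $y\in Y\subseteq X$.

\noindent (i) We have $\rk(y,Y)\le\rk(y,X)$, with equality if $Y$ is open.

\noindent (ii) If $Y\subseteq X^{(\beta)}$, then $\rk(y,X)\ge\beta+\rk(y,Y)$.

\noindent (iii) Let $\rho$ be an ordinal valued function on $X$. If every $x$ has a neighbourhood in which $\rho(x')<\rho(x)$ for all $x'\ne x$, then $\rk(x,X)\le\rho(x)$ for all $x$.
\end{lem}

In a poset with the ascending chain condition, define recursively $\lambda(x)=\sup\{\lambda(y)+1: y>x\}$. If there is a least element, its value is the \emph{length} of the poset. We denote by $\ns$ the natural sum of ordinals. It is strictly increasing in each variable, and the ordinals smaller than $\omega^k$ are closed under it. If a poset has a strictly increasing map into a product of posets of lengths $\alpha$ and $\beta$, then it has the ascending chain condition and its length is at most $\alpha\ns\beta$.

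For a countable module $M$ over a group, let $\Sub(M)\subseteq\{0,1\}^M$ be the compact space of its submodules. If $M$ is Noetherian, its length $\ell(M)$ is the length of the poset $\Sub(M)$. Every ordinal $\le\ell(M)$ is the length of a quotient of $M$, and for each submodule $A$ we have \cite{gull}
\begin{equation}\label{eq:length}
\ell(M/A)+\ell(A)\le\ell(M)\le\ell(M/A)\ns\ell(A).
\end{equation}
The \emph{reduced length} $\ell'(M)$ is defined by $\ell(M)=\omega\cdot\ell'(M)+m$ with $m$ finite.

The next lemma is a quantitative form of Hilbert's basis theorem. Its proof follows the classical computation of the Krull dimension of a polynomial ring \cite{rg}.

\begin{lem}\label{lem:induce}
Let $\Gamma=P\rtimes\langle t\rangle$ with $t$ of infinite order, let $B$ be a Noetherian $P$-module, and let $M=\bigoplus_{m\in\Z}t^mB$ be the induced $\Gamma$-module. If $\ell(B)\le\omega^k$ with $k$ finite, then $M$ is Noetherian and $\ell(M)\le\omega^{k+1}$.
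\end{lem}

\begin{proof}
Let $\cA(B)$ be the poset of sequences $L_0\le L_1\le\cdots$ of submodules of $B$, ordered termwise. To a submodule $V\le M$ we associate the sequence
\[
L_m(V)=\{b\in B : t^mb\in V+B+tB+\cdots+t^{m-1}B\}.
\]
If $V\le V'$ have the same sequence, induction on the degree shows that they have the same intersection with $\bigoplus_{m\ge0}t^mB$, and hence $V=V'$. So the map $\Sub(M)\to\cA(B)$ is strictly increasing. It is enough to prove, by induction on $k$, that $\cA(B)$ has the ascending chain condition and length at most $\omega^{k+1}$.

We first show that if $\ell(C)<\omega^k$, then $\cA(C)$ has length smaller than $\omega^{k+1}$. For $k=0$ we have $C=0$. For $k\ge1$, we claim that $C$ has a finite filtration whose factors $C_i$ have length at most $\omega^{k-1}$. Indeed, suppose that $\omega^{k-1}<\ell(C)<\omega^{k-1}\cdot q$ with $q$ finite, and choose $A$ with $\ell(C/A)=\omega^{k-1}$. Then $\ell(A)<\omega^{k-1}\cdot(q-1)$ by \eqref{eq:length}, and the claim follows by induction on $q$. Taking the submodules induced on the factors gives a strictly increasing map $\cA(C)\to\prod_i\cA(C_i)$. By the inductive hypothesis each $\cA(C_i)$ has length at most $\omega^k$, so $\cA(C)$ has length smaller than $\omega^{k+1}$.

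Now take a sequence in $\cA(B)$ with some term $L_s\ne0$. The poset of the sequences above it embeds into $\Sub(B)^s\times\cA(B/L_s)$, and $\ell(B/L_s)<\omega^k$. Thus this poset has the ascending chain condition and length smaller than $\omega^{k+1}$. As this holds for every non-zero sequence, we are done.
\end{proof}

\begin{lem}\label{lem:socle}
Let $M$ be a countable Noetherian module whose simple subquotients have finite endomorphism rings, and let $V\le M$. There is a finite set $D\subseteq M\setminus V$ such that $\ell'(M/V')<\ell'(M/V)$ for every submodule $V'\supsetneq V$ disjoint from $D$. In particular, $\rk(V,\Sub(M))\le\ell'(M/V)$.
\end{lem}

\begin{proof}
The socle of $M/V$ is a finite direct sum of simple modules with finite endomorphism rings, so $M/V$ has finitely many simple submodules. We form $D$ by lifting one non-zero vector from each of them. If $V'$ is as in the statement, then $V'/V$ is non-zero and has no simple submodule, so $\ell(V'/V)\ge\omega$. By \eqref{eq:length} we get $\ell(M/V')+\omega\le\ell(M/V)$, which is the required inequality. Since $V$ is finitely generated, the submodules containing $V$ and avoiding $D$ form a neighbourhood of $V$, and Lemma \ref{lem:rank}(iii) applies.
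\end{proof}

\section{The Group $F$ and its Solvable Subgroups}\label{sec:solvable}

The elements of $F$ are the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose breakpoints are dyadic and finite in number; see \cite{cfp}. They act on the left.

\begin{nota}
For an open interval $J$, we write $F[J]$ for the group of elements of $F$ which are the identity outside $J$, and $F_c[J]$ for the group of those which are the identity outside a compact subset of $J$. For $G\le F$, we write $G_J$ for the setwise stabilizer of $J$. An \emph{orbital} of a group is a connected component of the complement of its set of common fixed points. Every orbit in an orbital accumulates at both of its ends. We denote the derived length by $\dl$.
\end{nota}

\begin{lem}\label{lem:orbital}
Let $J$ be an orbital of a solvable group $G\le F$. Let $\Gamma=G|_J$, and let $N\le\Gamma$ consist of the elements which are the identity near both ends of $J$. Then:

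\noindent (i) the common fixed points of $N$ accumulate at both ends of $J$;

\noindent (ii) the elements of $\Gamma\setminus N$ have no fixed point in $J$;

\noindent (iii) $N$ is the kernel of the slope at the left end of $J$, and $\Gamma=N\rtimes\langle t\rangle$ for some $t\ne1$;

\noindent (iv) $\dl(\Gamma)=\dl(N)+1$.
\end{lem}

\begin{proof}
We have $[\Gamma,\Gamma]\le N$. Choose a finitely generated $L\le N$ with $\dl(L)=\dl(N)$, and a compact interval $C\subseteq J$ outside which $L$ acts trivially. There is $h\in\Gamma$ with $hC\cap C=\emptyset$. The commutators $g\cdot hg^{-1}h^{-1}$, for $g\in L$, generate a group whose restriction to $C$ is $L|_C$. Hence $\dl([\Gamma,\Gamma])=\dl(N)$, which is (iv). If $N$ had no common fixed point in $J$, we could take $h\in N$ and obtain $\dl([N,N])=\dl(N)>0$, which is absurd. So the set $Z$ of common fixed points of $N$ in $J$ is non-empty. It is $\Gamma$-invariant, and (i) follows.

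Suppose that $g\in\Gamma$ has a fixed point in $J$, and let $z\in Z$. The forward or the backward $g$-orbit of $z$ converges in $J$, so $g$ fixes a point of $Z$. Since $\Gamma$ acts on $Z$ through an abelian group, the set of fixed points of $g$ in $Z$ is $\Gamma$-invariant. It therefore accumulates at both ends of $J$, and $g\in N$. This proves (ii). Part (iii) follows, since the slopes lie in an infinite cyclic group and $\Gamma\ne N$ by (i).
\end{proof}

For a solvable $G\le F$ we define \emph{orbitals of level $j$} recursively. Those of level $1$ are the orbitals of $G$. If $J$ has level $j$, let $\Gamma_J$ and $N_J$ be the groups given by Lemma \ref{lem:orbital} for $G_J$ and $J$; the orbitals of $N_J$ are said to have level $j+1$. The orbitals of a given level are pairwise disjoint and are permuted by $G$. If $J'\subseteq J$ has level $j+1$, then its closure lies in $J$, and by (ii) the group $G_{J'}$ is the preimage of $N_J$ in $G_J$.

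\begin{lem}\label{lem:levels}
Let $G\le F$ be solvable and non-trivial.

\noindent (i) The largest level of an orbital is $\dl(G)$.

\noindent (ii) The bumps of $G$ are exactly its orbitals of all levels.

\noindent (iii) Suppose that $G$ is finitely generated. Then every $\Gamma_J$ is finitely generated, and $G$ has finitely many orbits of orbitals of each level. Moreover, $N_J$ has a generating set in which only finitely many elements act non-trivially on any given compact subset of $J$.
\end{lem}

\begin{proof}
A group embeds into the product of its restrictions to its orbitals, so (i) follows by induction from Lemma \ref{lem:orbital}(iv).

Every orbital of every level is a bump, by Lemma \ref{lem:orbital}(ii). Conversely, let $B$ be a bump of $g\in G$ and let $J$ be the orbital of largest level containing it. Then $g\in G_J$, and $g|_J\notin N_J$ by the choice of $J$. So $g$ has no fixed point in $J$, and $B=J$.

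For (iii) we use induction on the level, the claims on $\Gamma_J$ and on the number of orbits being clear at level $1$. If $\Gamma_J=N_J\rtimes\langle t\rangle$ is finitely generated, then $N_J$ is generated by the $\langle t\rangle$-conjugates of finitely many of its elements. Only finitely many of these conjugates act non-trivially on a given compact subset of $J$. Hence $N_J$ has finitely many orbitals modulo $\langle t\rangle$, and its restriction to each of them is finitely generated.
\end{proof}

In particular, a finitely generated $H\in\cS_d$ is $d$-full if and only if the union of its orbitals of level $d$ is dense.

\section{The Subgroups $W_n$, $H_n$ and $G_n$}\label{sec:wreath}

Let $a\in F$ be given by
\[
a(s)=\begin{cases}2s & s\in[0,\frac14]\\ s+\frac14 & s\in[\frac14,\frac12]\\ \frac{s+1}{2} & s\in[\frac12,1],\end{cases}
\]
and let $\varphi(s)=\frac{s+1}{4}$. Put $I_j=\varphi^j((0,1))$, and let $a_j\in F[I_j]$ be equal to $\varphi^ja\varphi^{-j}$ on $I_j$. The intervals $a_j^mI_{j+1}$, for $m\in\Z$, form a chain of adjacent intervals whose closures cover $I_j$, and $a_j$ is affine on each of them. We define
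\[
W_n=\langle a_0,\ldots,a_{n-1}\rangle,\qquad Y_n=\{a_0^{m_0}\cdots a_{n-1}^{m_{n-1}}I_n : m_i\in\Z\}.
\]
The intervals in $Y_n$ are pairwise disjoint and their union is dense. Each interval in $Y_n$ is subdivided into a bi-infinite chain of adjacent intervals of $Y_{n+1}$, which we call its \emph{children}.

The group $W_n$ permutes $Y_n$ transitively and is affine on each of its intervals. Thus, for every $L\le F[I_n]$, the conjugates of $L$ under $W_n$ are indexed by $Y_n$ and have disjoint supports, and
\[
\langle L,W_n\rangle=L\wr W_n:=\Big(\bigoplus_{Y_n}L\Big)\rtimes W_n .
\]
In particular $W_{n+1}=\langle a_n\rangle\wr W_n$, so $\dl(W_{n+1})\le n+1$. Since $I_0\supsetneq\cdots\supsetneq I_n$ are bumps of $W_{n+1}$, Lemma \ref{lem:levels} shows that $I_n$ is an orbital of level $n+1$ of $W_{n+1}$.

Let $M_n=\Z[Y_n]$ be the permutation module of $W_n$. For $H\le G$, we denote by $\Sub(H,G)$ the space of subgroups lying between $H$ and $G$.

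\begin{lem}\label{lem:between}
Let $L'\trianglelefteq L\le F[I_n]$ with $L/L'\cong\Z^k$. There is an order preserving homeomorphism $\Sub(L'\wr W_n,L\wr W_n)\to\Sub(M_n^k)$ sending $L'\wr W_n$ to $0$.
\end{lem}

\begin{proof}
The quotient of $L\wr W_n$ by $\bigoplus_{Y_n}L'$ is $M_n^k\rtimes W_n$. Its subgroups containing $W_n$ are the groups $V\rtimes W_n$ with $V$ a submodule.
\end{proof}

Let $R_n\le F[I_n]$ consist of the elements whose slopes at the two ends of $I_n$, taken inside $I_n$, have product $1$. Then $F_c[I_n]\le R_n$ and $F[I_n]/R_n\cong\Z$. A subgroup of $F$ which contains $[F,F]$ and has non-trivial slopes at both $0$ and $1$ is finitely generated \cite[Lemma 3.1]{cgl}. Conjugating by $\varphi^n$, we see that $R_n$ is finitely generated. We can now define
\[
H_n=R_n\wr W_n\ \le\ G_n=F[I_n]\wr W_n .
\]

\section{Ranks of Permutation Modules}\label{sec:modules}

\subsection{The upper bound}

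\begin{prop}\label{prop:upper}
Let $H\le F$ be finitely generated and solvable, and let $X$ be the $H$-orbit of an orbital of level $j$. Then the $H$-module $\Z[X]$ is Noetherian of length at most $\omega^j$, and its simple subquotients have finite endomorphism rings.
\end{prop}

\begin{proof}
Let $J_1\supseteq\cdots\supseteq J_j$ be orbitals of levels $1,\ldots,j$, with $J_j\in X$. Let $B_i$ be the permutation module of $H_{J_i}$ on the orbit of $J_j$, so that $B_j=\Z$ and $B_1=\Z[X]$. For $i<j$ we have $H_{J_i}=H_{J_{i+1}}\rtimes\langle t\rangle$ for some $t$, and $B_i=\bigoplus_m t^mB_{i+1}$. Since $\ell(\Z)=\omega$, the first assertion follows from Lemma \ref{lem:induce}.

We prove the second assertion for $B_i$ by descending induction on $i$. It is clear for $B_j$. Let $i<j$, put $P=H_{J_{i+1}}$, and let $S$ be a simple subquotient of $B_i$. A non-zero cyclic $P$-submodule of $S$ is a subquotient of a finite sum of the modules $t^mB_{i+1}$. So it has a non-zero submodule which is isomorphic to a subquotient of one of them. After applying a power of $t$, we obtain a non-zero $P$-submodule $C\le S$ isomorphic to a subquotient of $B_{i+1}$. As $C$ is Noetherian, we can shrink it so that it is \emph{uniform}, that is, any two of its non-zero submodules intersect non-trivially. We call two uniform $P$-modules \emph{similar} if they have isomorphic non-zero submodules. This is an equivalence relation.

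\medskip

\emph{Case 1: $C$ is similar to $t^mC$ for some $m\ne0$.} Then $t^{qm}C$ is similar to $t^{(q+1)m}C$, and so $C$ is similar to $t^{qm}C$, for all $q$. Let $Q_s$ be the normal subgroup of $P$ consisting of the elements which are the identity on $t^sJ_{i+1}$. It acts trivially on $t^sC$. The group $P/Q_0=\Gamma_{J_{i+1}}$ is finitely generated by Lemma \ref{lem:levels}(iii). Every element of $P$ is the identity near the ends of $J_i$, and hence lies in $Q_s$ when $|s|$ is large. Therefore $P=Q_0Q_{qm}$ for large $q$. By similarity, some non-zero submodule of $C$ is fixed pointwise by both $Q_0$ and $Q_{qm}$, and hence by $P$. Since $P$ is normal and $S$ is simple, $P$ acts trivially on $S$. Thus $S$ is a simple $\Z[t^{\pm1}]$-module, and so it is finite.

\medskip

\emph{Case 2: the modules $t^mC$ are pairwise non-similar.} A non-zero submodule of a finite direct sum has a non-zero submodule which embeds into one of the summands. By induction on the number of terms, it follows that the sum of the $t^mC$ is direct. Since $S$ is simple, we get $S=\bigoplus_mt^mC$. The same equality holds for every non-zero submodule of $C$ in place of $C$, so $C$ is simple. The $t^mC$ are now pairwise non-isomorphic simple $P$-modules. Hence every endomorphism of $S$ preserves $C$ and is determined by its restriction to $C$. By the inductive hypothesis, there are finitely many such restrictions.
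\end{proof}

\subsection{The lower bound}

For a countable module $M$, let $\cT(M)$ be the closure in $\Sub(M)$ of the set of submodules which contain $cM$ for some integer $c\ge1$. If $M$ is free as an abelian group, then $0=\lim_q q!\,M$ lies in $\cT(M)$, and we put
\[
r(M)=\rk(0,\cT(M))\le\rk(0,\Sub(M)).
\]
We work in this subspace because there the rank is superadditive on all extensions, whether they split or not.

\begin{lem}\label{lem:super}
Let $0\to A\to M\xrightarrow{\pi}B\to0$ be an exact sequence of countable Noetherian modules which are free as abelian groups. Then $r(M)\ge r(B)+r(A)$.
\end{lem}

\begin{proof}
The spaces involved are countable and compact, so all the ranks are ordinals. Let $V\le A$ be a submodule containing $cA$, with $c\ge1$, and define
\[
\theta:\Sub(B)\to\Sub(M),\qquad \theta(U)=V+c\,\pi^{-1}(U).
\]
We have $\pi(\theta(U))=cU$, so $\theta$ is injective. A vector $v$ lies in $\theta(U)$ if and only if $v\in V+cM$ and $\pi(v)/c\in U$, so $\theta$ is continuous. If $U\supseteq c'B$, then $\theta(U)\supseteq cc'M$. Hence $\theta$ embeds the compact space $\cT(B)$ into $\cT(M)$. Since $\theta(0)=V+cA=V$, we obtain $V\in\cT(M)^{(r(B))}$.

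This derived set is closed, and the submodules $V$ that we have considered are dense in $\cT(A)$. Therefore $\cT(A)\subseteq\cT(M)^{(r(B))}$, and we conclude by Lemma \ref{lem:rank}(ii).
\end{proof}

\begin{thm}\label{thm:module}
For all $n\ge0$ and $k\ge1$, the module $M_n$ is Noetherian, and
\[
\rk(0,\Sub(M_n))=\omega^n,\qquad \rk(0,\Sub(M_n^k))\ge\omega^n\cdot k .
\]
\end{thm}

\begin{proof}
The group $W_{n+1}$ acts on $Y_n$ through $W_n$, and $Y_n$ is the orbit of one of its orbitals of level $n+1$. By Proposition \ref{prop:upper}, the module $M_n$ is Noetherian with $\ell'(M_n)\le\omega^n$, and Lemma \ref{lem:socle} applies to it. Hence $\rk(0,\Sub(M_n))\le\omega^n$. Lemma \ref{lem:super} gives $r(M_n^k)\ge r(M_n)\cdot k$, so it remains to prove that $r(M_n)\ge\omega^n$.

We use induction on $n$. For $n=0$ we have $M_0=\Z$ and $r(\Z)=1$. For $n\ge1$ we identify
\[
M_n=M_{n-1}\otimes\Z[x^{\pm1}],\qquad wa_{n-1}^mI_n\longleftrightarrow wI_{n-1}\otimes x^m\quad(w\in W_{n-1}).
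\]
The group $W_{n-1}$ acts on the first factor. The element $a_{n-1}$ multiplies the summand $I_{n-1}\otimes\Z[x^{\pm1}]$ by $x$ and fixes the other summands. So the subgroups $V_m=(x-1)^mM_n$ form a descending chain of submodules with trivial intersection. Each $V_m/V_{m+1}$ is a copy of $M_{n-1}$ on which $a_{n-1}$ acts trivially. Lemma \ref{lem:super} and the inductive hypothesis give
\[
r(M_n/V_m)\ge\omega^{n-1}\cdot m .
\]
Taking preimages embeds $\cT(M_n/V_m)$ into $\cT(M_n)$, so $V_m$ has rank at least $\omega^{n-1}\cdot m$ in $\cT(M_n)$. Since the $V_m$ converge to $0$ and derived sets are closed, we get $r(M_n)\ge\sup_m\omega^{n-1}\cdot m=\omega^n$.
\end{proof}

\section{Subgroups of Rank $\omega^n$}\label{sec:main}

To transfer Theorem \ref{thm:module} to $\Sub(F)$, we show that every subgroup close to $H_n$ is contained in $G_n$. Throughout this section $n\ge1$.

\begin{lem}\label{lem:glue}
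If the open intervals $J$ and $J'$ intersect, then $F_c[J\cup J']$ is generated by $F_c[J]$ and $F_c[J']$.
\end{lem}

\begin{proof}
We can assume that $J=(p,q)$ and $J'=(p',q')$ with $p<p'<q<q'$. Let $g$ be the identity outside $[u,v]\subseteq(p,q')$. There is $f\in F_c[J']$ with $f(v)<q$, and then $fgf^{-1}\in F_c[J]$.
\end{proof}

\begin{lem}\label{lem:stab}
If $g\in F$ permutes the intervals of $Y_n$, then $g\in G_n$.
\end{lem}

\begin{proof}
The sets of children of the intervals of $Y_{j}$ are exactly the maximal chains of adjacent intervals in $Y_{j+1}$. Hence $g$ permutes $Y_j$ for all $j\le n$.

Suppose that $j<n$ and that $g$ stabilizes every $J\in Y_j$, as it does for $j=0$. Then $g$ shifts the chain of children of $J$ by some integer $m_J$. If $m_J\ne0$, then $g$ has a breakpoint in $J$, so this happens for finitely many $J$. Multiplying $g$ by finitely many $W_j$-conjugates of powers of $a_j$, we can make it stabilize every interval of $Y_{j+1}$. By induction we can assume that $g$ stabilizes every $J\in Y_n$. It is then the identity on all but finitely many of them, and it lies in $\bigoplus_{J\in Y_n}F[J]\le G_n$.
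\end{proof}

\begin{prop}\label{prop:open}
The set $\Sub(H_n,G_n)$ is open in $\Sub(F)$.
\end{prop}

\begin{proof}
Let $p$ be the common endpoint of $I_n$ and $a_{n-1}I_n$, and put $\Omega=I_n\cup\{p\}\cup a_{n-1}I_n$. Fix $e\in F_c[\Omega]$ with $e(p)\ne p$. Then $e(p)$ lies inside an interval of $Y_n$, so $e\notin G_n$. Since $H_n$ is finitely generated, it is enough to prove that every subgroup $L\ge H_n$ with $e\notin L$ is contained in $G_n$.

Let $O$ be the union of the open intervals $J$ such that $F_c[J]\le L$. This is an $L$-invariant open set, and it contains all the intervals of $Y_n$. If $p\in O$, then Lemma \ref{lem:glue} gives $F_c[\Omega]\le L$, which contradicts $e\notin L$. So $O$ is disjoint from the $W_n$-orbit of $p$, which is the set of all endpoints of intervals of $Y_n$. Every point outside these intervals lies in the closure of that set. Therefore $O$ is exactly the union of the intervals of $Y_n$. The group $L$ permutes its components, and Lemma \ref{lem:stab} gives $L\le G_n$.
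\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:open}, Lemma \ref{lem:between} and Theorem \ref{thm:module},
\[
\rk(H_n,\Sub(F))=\rk(H_n,\Sub(H_n,G_n))=\rk(0,\Sub(M_n))=\omega^n .
\]
Every smaller ordinal is then the rank of some point of the open set $\Sub(H_n,G_n)$. All of its points are finitely generated groups, because $H_n$ is finitely generated and $M_n$ is Noetherian.
\end{proof}

\section{The Spaces of Solvable Subgroups}\label{sec:Sd}

We fix $d\ge1$, and we treat the full subgroups and the remaining ones separately.

\subsection{Full subgroups}

\begin{prop}\label{prop:full}
Let $H$ be $d$-full, and let $\cU=\{K\in\cS_d: K\ge H\}$. Then every $K\in\cU$ is $d$-full and satisfies $\rk(K,\cS_d)<\omega^d$.
\end{prop}

\begin{proof}
For $1\le j\le d$, let $X_j$ be the set of orbitals of level $j$ of $H$. Its union is dense, and each of its members belongs to a chain $J_1\supsetneq\cdots\supsetneq J_d$ with $J_i\in X_i$. Let $K\in\cU$. By Lemma \ref{lem:levels}, the $J_i$ are orbitals of $K$ whose levels are strictly increasing and at most $d$. So $J_i$ has level $i$ for $K$ as well. By density, $X_j$ is the set of all orbitals of level $j$ of $K$.

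Let $K_j$ be the normal subgroup of $K$ which stabilizes every interval of $X_j$. Thus $K_1=K$, and we put $K_{d+1}=1$. For $g\in K_j$ and $J\in X_j$, let $2^{\sigma_J(g)}$ be the slope of $g|_J$ at the left end of $J$. If $\sigma_J(g)\ne0$, then $g$ has a breakpoint in $J$. So we have a $K$-equivariant homomorphism
\[
\sigma_j:K_j\to\Z[X_j],\qquad \sigma_j(g)=\sum_{J\in X_j}\sigma_J(g)\,J .
\]
By Lemma \ref{lem:orbital} its kernel is $K_{j+1}$; for $j=d$ we use that $K$ has no orbital of level $d+1$ and that the union of $X_d$ is dense. Its image $V_j(K)$ is an $H$-submodule of $\Z[X_j]$. If $K\le K'$ are in $\cU$ and $V_j(K)=V_j(K')$ for all $j$, then descending induction gives $K_j=K'_j$ for all $j$. Hence
\[
K\mapsto(V_1(K),\ldots,V_d(K))
\]
is strictly increasing on $\cU$.

By Lemma \ref{lem:levels}(iii), each $\Z[X_j]$ is a finite direct sum of modules as in Proposition \ref{prop:upper}. So it is Noetherian of length smaller than $\omega^{j+1}$, and its simple subquotients have finite endomorphism rings. It follows that $\cU$ has the ascending chain condition. Thus every $K\in\cU$ is finitely generated, and therefore $d$-full. It also follows that
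\[
\rho(K)=\ell\big(\Z[X_1]/V_1(K)\big)\ns\cdots\ns\ell\big(\Z[X_{d-1}]/V_{d-1}(K)\big)\ns\ell'\big(\Z[X_d]/V_d(K)\big)
\]
is smaller than $\omega^d$. Note that the last term is a reduced length. As $\cU$ is open in $\cS_d$, it remains to check that $\rho$ satisfies the hypothesis of Lemma \ref{lem:rank}(iii) on $\cU$.

We claim that for each $v\in\Z[X_d]$ there is at most one element $g_v\in\bigcup_{K\in\cU}K_d$ with $\sigma_d(g_v)=v$. For $J\in X_d$, let $t_J$ be a generator of $H_J|_J$. If $g\in K_d$, then $g|_J$ and $t_J$ both lie in the cyclic group $K_J|_J$, so they commute. Since $t_J$ has no fixed point in $J$, a map commuting with it is determined on $J$ by its germ at the left end. Hence $g|_J$ is determined by $\sigma_J(g)$, and the claim follows by density.

Now fix $K\in\cU$, and let $D$ be the finite set given by Lemma \ref{lem:socle} for $V_d(K)\le\Z[X_d]$. The groups $K'\in\cU$ which contain $K$ and contain none of the elements $g_v$, for $v\in D$, form a neighbourhood of $K$. For such a group, $V_j(K')\supseteq V_j(K)$ for all $j$ and $V_d(K')\cap D=\emptyset$. So no term of $\rho(K')$ exceeds the corresponding term of $\rho(K)$. If $K'\ne K$, then one of the inclusions is strict. The corresponding term is then strictly smaller, by the definition of length if $j<d$ and by the choice of $D$ if $j=d$. Thus $\rho(K')<\rho(K)$.
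\end{proof}

\subsection{Subgroups which are not full}

For a solvable $H\le F$, let $\delta(H)$ be the largest $j$ such that the union of the orbitals of level $j$ is dense, with $\delta(H)=0$ if there is no such $j$.

\begin{prop}\label{prop:notfull}
Let $H\in\cS_d$ be finitely generated, with $\delta(H)<d$. Then $H$ lies in the perfect kernel of $\cS_d$. Moreover, it is a limit of finitely generated groups $K\in\cS_d$ with $\delta(K)>\delta(H)$.
\end{prop}

\begin{proof}
Put $j=\delta(H)$. We define an $H$-invariant family of disjoint open intervals, which we call \emph{holes}. If $j=0$, the holes are the interiors of the maximal non-degenerate intervals fixed pointwise by $H$. If $j\ge1$, we choose one $J$ in each orbit of orbitals of level $j$, define the holes in $J$ as follows, and transport them by $H$. If $N_J\ne1$, they are the components of the interior of the fixed set of $N_J$ in $J$. If $N_J=1$, they are the components of the complement in $J$ of the $\Gamma_J$-orbit of a dyadic point.

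The holes and the orbitals of level $j+1$ have dense union, so there is at least one hole. By Lemma \ref{lem:levels}(iii), the holes fall into finitely many orbits, and their endpoints are dyadic: apart from $0$ and $1$, they are breakpoints or images of the chosen points. By Lemma \ref{lem:orbital}(ii), an element of $H$ which stabilizes a hole fixes it pointwise. Finally, induction on $i$ shows that the derived subgroup $H^{(i)}$ stabilizes every orbital $J$ of level $i$ and acts on it by elements of $N_J$. So $H^{(j)}$ fixes every hole pointwise.

Let $O_1,\ldots,O_s$ represent the orbits of holes, and let $L_i\le F[O_i]$ be abelian groups. Then
\[
K(L_1,\ldots,L_s):=\langle H,L_1,\ldots,L_s\rangle=\Big(\bigoplus_{i=1}^s\ \bigoplus_{H/H_{O_i}}L_i\Big)\rtimes H .
\]
The $j$-th derived subgroup of this group lies in the direct product of the abelian base and $H^{(j)}$. Since $j<d$, its $d$-th derived subgroup lies in $H^{(d)}=1$. So $(L_1,\ldots,L_s)\mapsto K(L_1,\ldots,L_s)$ is a continuous injective map into $\cS_d$, and it sends $(1,\ldots,1)$ to $H$.

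Choose infinitely many non-trivial elements of $F[O_1]$ with disjoint supports. Letting $L_1$ be generated by an arbitrary subset of them, and taking the other $L_i$ trivial, we obtain a Cantor set in $\cS_d$ which contains $H$. So $H$ is in the perfect kernel.

Next choose $z_i\in F[O_i]$ without fixed points in $O_i$. The groups $K(\langle z_1^m\rangle,\ldots,\langle z_s^m\rangle)$ are finitely generated and converge to $H$ as $m\to\infty$. In each of them, every hole and every orbital of level $j+1$ of $H$ is a bump strictly contained in $j$ other bumps. By Lemma \ref{lem:levels}(ii), it lies in an orbital of level $j+1$. Hence these groups have $\delta>j$.
\end{proof}

\subsection{The rank of $\cS_d$}

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
By Proposition \ref{prop:full}, the $d$-full subgroups are outside the perfect kernel and have rank smaller than $\omega^d$. Suppose that $H\in\cS_d$ is not $d$-full. By the same proposition, none of its finitely generated subgroups is $d$-full. So they all lie in the perfect kernel, by Proposition \ref{prop:notfull}. Since $H$ is a limit of such subgroups, it lies there too. This identifies the perfect kernel and shows that the rank of $\cS_d$ is at most $\omega^d$. The finitely generated subgroups are dense in $\cS_d$, and at most $d$ applications of Proposition \ref{prop:notfull} show that the $d$-full ones are dense as well.

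For the lower bound, put $n=d-1$ and fix $k\ge1$. Cut $I_n$ into $k+1$ intervals with dyadic endpoints, and let $z_0,\ldots,z_k\in F$ have these intervals as their respective sets of moved points. Put
\[
L=\langle z_0,\ldots,z_k\rangle\cong\Z^{k+1},\qquad L'=\langle z_0z_1\cdots z_k\rangle .
\]
Then $L\wr W_n\in\cS_d$, and $L'\wr W_n$ is $d$-full. By Lemma \ref{lem:between}, Lemma \ref{lem:rank}(i) and Theorem \ref{thm:module},
\[
\rk(L'\wr W_n,\cS_d)\ge\rk(0,\Sub(M_n^k))\ge\omega^{d-1}\cdot k .
\]
As $k$ is arbitrary, the rank of $\cS_d$ is at least $\omega^d$.
\end{proof}

\section{Comments and Consequences}\label{sec:comments}

\subsection{The perfect kernel of $\Sub(F)$}

It is proved in \cite[Theorem 1.2]{cgl} that the abelian subgroups of $F$ lie in the perfect kernel of $\Sub(F)$. This extends as follows.

\begin{cor}
Every locally solvable subgroup of $F$ lies in the perfect kernel of $\Sub(F)$.
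\end{cor}

\begin{proof}
A group in $\cS_d$ is not $(d+1)$-full, so it lies in the perfect kernel of $\cS_{d+1}$, and hence in that of $\Sub(F)$. A locally solvable subgroup is a limit of solvable ones.
\end{proof}

\subsection{Thompson's group $T$}

We regard $F$ as the stabilizer of $0$ in Thompson's group $T$, which acts on the circle. The proof of Proposition \ref{prop:open} applies to any $L\le T$ which contains $H_n$ but not $e$, and shows that $L$ permutes $Y_n$. As in Lemma \ref{lem:stab}, it then preserves $Y_0=\{(0,1)\}$, so $L\le F$. Therefore $\Sub(H_n,G_n)$ is also open in $\Sub(T)$, and Theorem \ref{thm:main} holds with $T$ in place of $F$.

\subsection{The exact rank of $\Sub(F)$}

Theorem \ref{thm:main} leaves open whether the rank of $\Sub(F)$ is equal to $\omega^\omega$. Our upper bounds depend on the permutation modules being obtained from $\Z$ by finitely many inductions with infinite cyclic quotient. An arbitrary finitely generated subgroup of $F$ need not act in this way, so an upper bound for the whole space would require a different argument.

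\end{document}
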